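\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\UA}{{}_{\mathcal A}\dot{\mathbf U}^\imath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\SpT}{Sp\mathrm{T}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\AII}{A\mathrm{II}}
\newcommand{\DII}{D\mathrm{II}}
\newcommand{\EIV}{E\mathrm{IV}}
\newcommand{\sh}{\operatorname{sh}}
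\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\suc}{\operatorname{suc}}

\title[The Littlewood--Richardson map and $\imath$canonical bases]{The Littlewood--Richardson map and $\imath$canonical bases for symmetric pairs of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe's Littlewood--Richardson map for $(GL_{2n},Sp_{2n})$ is the limit at $q=\infty$ of an isomorphism of modules over an $\imath$quantum group.
We show that it describes the isotypic filtration exactly, over $\Z[q,q^{-1}]$, in terms of the $\imath$canonical basis.
We prove this for all based modules and for all three types $\AII$, $\DII$, $\EIV$ of symmetric pairs of minimal rank.
This gives canonical bases of the simple modules, Weyl filtrations at every specialization of $q$, and a crystal branching rule from $E_6$ to $F_4$.
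\end{abstract}

\maketitle

\section{Introduction}
\subsection{Branching rules}
Complete branching rules for $(GL_{2n},Sp_{2n})$ were found by Sundaram \cite{Sun90}, Kwon \cite{Kwo18}, and Schumann and Torres \cite{ST18}, who proved a conjecture of Naito and Sagaki.
Watanabe \cite{Wat25a} found a rule that describes bases as well as multiplicities.
His \emph{Littlewood--Richardson map} is a bijection
\begin{equation}\label{eq:W}
(P^{\AII},Q^{\AII}):\SST_{2n}(\lambda)\to\bigsqcup_{\nu}\SpT_{2n}(\nu)\times\Rec_{2n}(\lambda/\nu)
\end{equation}
from semistandard tableaux to pairs of a King symplectic tableau and a recording tableau.
He obtained it from a quantum symmetric pair $(\U,\Ui)$ of type $\AII$.
Over $\Q(q)$, the simple $\U$-module $V(\lambda)$ splits into simple $\Ui$-modules $V^\imath(\nu)$, and \eqref{eq:W} is the effect of this splitting on the canonical basis modulo $q^{-1}$.

Naito, Suzuki and Watanabe \cite{NSW26} used \eqref{eq:W} to reprove the Naito--Sagaki conjecture, and Watanabe \cite{Wat25b} related it to Berele insertion.
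Azenhas proved its surjectivity combinatorially \cite{Aze26a} and described families of highest weight tableaux by inequalities \cite{Aze26b}.
These results concern $(GL_{2n},Sp_{2n})$, and they are either combinatorial or stated over $\Q(q)$ modulo $q^{-1}$.

\subsection{Results}
A symmetric pair $(\g,\kk)$ has \emph{minimal rank} if the rank of $\g$ is the sum of the rank of $\kk$ and the rank of the symmetric space.
For simple $\g$ these pairs are
\[
(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n}),\qquad(\mathfrak{so}_{2m},\mathfrak{so}_{2m-1}),\qquad(E_6,F_4),
\]
of types $\AII$, $\DII$, $\EIV$ (see \cite{Res10}).
Let $(\U,\Ui)$ be of one of these types.
Let $(M,\B)$ be a based $\U$-module, for example a tensor product of simple modules, and let $\{b^\imath\mid b\in\B\}$ be its $\imath$canonical basis \cite{BW18}.
Let $M[\geq\nu]$ and $M[>\nu]$ be the sums of the $\Ui$-isotypic components with highest weights $\geq\nu$ and $>\nu$.

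Our main result, Theorem \ref{thm:main}, provides a canonical basis $\B^\imath(\nu)$ of $V^\imath(\nu)$ and a bijection
\[
(P,Q):\B\to\bigsqcup_\nu\B^\imath(\nu)\times\Rec(M,\nu)
\]
with the following properties.
The submodules $M[\geq\nu]$ are spanned by $\imath$canonical basis elements, and
\[
M[\geq\nu]/M[>\nu]\to V^\imath(\nu)\otimes\Q(q)\Rec(M,\nu);\quad b^\imath\mapsto P(b)\otimes Q(b)
\]
is an isomorphism of $\Ui$-modules, with no error term.
The set $\Rec(M,\nu)\subseteq\B$ is cut out by three conditions on the crystal.
In type $\AII$ the bijection is \eqref{eq:W}.
Thus Watanabe's recording tableaux label the cells of the $\imath$canonical basis.

\begin{ex}
Take type $\AII$ with $n=2$ and $\lambda=(1,1)$.
Then $b^\imath_{34}=b_{34}-q^{-2}b_{12}$, and $b^\imath=b$ for the other five columns.
The elements indexed by the symplectic columns $13,14,23,24,34$ span $V^\imath(1,1)$, and $b^\imath_{12}$ spans the trivial quotient.
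The trivial submodule is spanned by $b_{12}+q^{-2}b_{34}$.
So the filtration cannot be replaced by a direct sum over $\Z[q,q^{-1}]$.
\end{ex}

Some restriction on the pair is necessary.
For $\U=U_q(\mathfrak{sl}_2)$ and $\Ui=\Q(q)[F+q^{-1}EK^{-1}]$, the two-dimensional module has $\imath$canonical basis $\{v,Fv\}$, while its simple submodules are spanned by $v\pm Fv$.
We do not determine which pairs of non-minimal rank satisfy an analogue of the theorem.

\subsection{Based modules}
For the diagonal pair $(\g\oplus\g,\g)$, which also has minimal rank, the filtration theorem is Lusztig's \cite[Chapter 27]{Lus93}, and we follow his model.
Watanabe studied related questions in types $A\mathrm{III}$ \cite{Wat18} and $A\mathrm{I}$ \cite{Wat21}.
Simple modules were classified by Molev \cite{Mol06} in type $\AII$ and by Kolb and Stephens \cite{KS24} in type $\DII$.
The preprint \cite{Wat26} relates Kashiwara--Nakashima tableaux and Gelfand--Tsetlin patterns to quantum symmetric pairs.
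It may overlap with our statements at $q=\infty$ in type $\DII$, and we claim no priority for those.
For algebraic groups, Weyl filtrations on restriction are known from the theory of Donkin pairs \cite{vdK01}.
For $(E_6,F_4)$, multiplicity spaces are described in \cite{FR21} and special highest weights are treated in \cite{Nie11}; we know of no earlier crystal rule.

Several ideas in the proof have precedents.
The isomorphism $\kappa$ of Lemma \ref{lem:kappa} generalizes the map $K$ of \cite{Wat25a} for $n=2$.
The characterization of Cartan components by the Casimir operator is Kostant's.
Section \ref{sub:cyc} is a module version of the degeneration of orbit closures to Schubert varieties (cf.\ \cite{Bri03}).
The induction in Section \ref{sec:gen} is patterned on the construction of global bases \cite{Kas91} and on perfect bases \cite{BK07}.

\subsection{Organization}
Section \ref{sec:pre} contains the results that we quote, and Section \ref{sec:main} states the main theorem.
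Section \ref{sec:cells} introduces cells.
The filtration theorem is proved for real rank one in Section \ref{sec:one} and in general in Section \ref{sec:gen}.
Section \ref{sec:rec} describes $\Rec(M,\nu)$ and gives an algorithm for $Q$.
Section \ref{sec:AII} makes the comparison with \eqref{eq:W}.

\subsection*{Notation}
We set $\A:=\Z[q,q^{-1}]$.
The rings of rational functions regular at $q=\infty$ and at $q=1$ are $\A_\infty$ and $\A_1$.
In a module with a given basis $\B$, we write $x\equiv y$ if $x-y\in q^{-1}\A_\infty\B$.

\section{Preliminaries from quantum symmetric pairs}\label{sec:pre}
\subsection{Symmetric pairs of minimal rank}
Let $\g$ have Dynkin nodes $I=I_\circ\sqcup I_\bullet$ in Bourbaki's numbering, simple roots $\alpha_i$, coroots $h_i$, fundamental weights $\omega_i$ and weight lattice $X$.
We use the following data.
\[
\begin{array}{c|c|c|c|c|c}
&\g&\kk&I_\circ&(i^+,i^-)\text{ for }i\in I_\circ&m\\ \hline
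\AII&A_{2n-1}\ (n\geq2)&C_n&\text{even nodes}&(i-1,i+1)&3\\
\DII&D_m\ (m\geq3)&B_{m-1}&\{1\}&(m,m-1)&m\\
\EIV&E_6&F_4&\{1,6\}&(2,5)\text{ for }1,\ (3,2)\text{ for }6&5
\end{array}
\]
For $i\in I_\circ$, let $J(i)$ be the connected component of $I_\bullet\cup\{i\}$ containing $i$.
It is a diagram of type $\DII$ with $m$ nodes, in which $i,i^+,i^-$ play the roles of $1,m,m-1$.
A subscript $J=J(i)$ refers to the objects attached to this subdiagram.

The $h_j$ with $j\in I_\bullet$ span a Cartan subalgebra of $\kk$, whose weight lattice is $X^\imath:=\Z^{I_\bullet}$.
Let $\xi\mapsto\bar\xi$ be the restriction $X\to X^\imath$.
As simple roots of $\kk$ we take
\[
\tfrac12(\bar\alpha_{i^+}-\bar\alpha_{i^-})\quad(i\in I_\circ),\qquad\bar\alpha_j\quad(j\in I_\bullet\text{ not of the form }i^+).
\]
Two facts can be read off from the table.
Every simple root of $\kk$ is a root of some $\kk_{J(i)}$, and the positive roots of each $\kk_{J(i)}$ are positive in $\kk$.
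Let $\leq$ be the dominance order on $X^\imath$, and let $\hgt$ be the linear function equal to $1$ on the simple roots.
The simple $\kk$-module of highest weight $\nu$ is $V^\kk(\nu)$.

\subsection{The $\imath$quantum group}
Let $\U=U_q(\g)$ have generators $E_i,F_i,K_i^{\pm1}$, with the conventions of \cite{Lus93}.
Put $T_w:=T''_{w,1}$, and let $w_\bullet$ be the longest element for $I_\bullet$.
The right coideal subalgebra $\Ui$ is generated by $E_j,F_j,K_j^{\pm1}$ for $j\in I_\bullet$ and by
\[
B_i:=F_i+(-q)^{m-2}\,T_{w_\bullet}(E_i)K_i^{-1}\qquad(i\in I_\circ).
\]
These generators are homogeneous for $X^\imath$.
In type $\AII$ this is the algebra of \cite{Wat25a}.

The parameters satisfy the conditions of \cite{BW18}.
Hence $\Ui$ has a bar involution $\psi_\imath$, and it is stable under the anti-involution $\rho$ given by $E_i\mapsto qK_iF_i$, $F_i\mapsto qK_i^{-1}E_i$, $K_i\mapsto K_i$.
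Let $\UA$ be the integral form of the modified algebra $\dot\U^\imath$.

All $\U$-modules are finite-dimensional and of type $1$.
By a $\Ui$-module we mean a subquotient of a $\U$-module.
Its weight spaces are written $M^\zeta$ for $\zeta\in X^\imath$.

Let $R$ be the intersection of $\Ui$ with the $\A_1$-subalgebra generated by all $E_i$, $F_i$, $K_i^{\pm1}$, $(K_i-1)/(q-1)$.
We use the specialization theorem $R/(q-1)R=U(\kk)$ \cite[Theorem 10.8]{Kol14}.
Here $\kk$ is the fixed point algebra of an involution $\theta$.
(Changing the sign of a parameter amounts to conjugation by a torus element.)

\begin{lem}\label{lem:simple}
Let $v\neq0$ be a weight vector in a $\Ui$-module, whose weight $\nu$ is maximal among the weights of $N:=\Ui v$.
\begin{enumerate}
\item The module $N$ is simple, has the character of $V^\kk(\nu)$, and depends only on $\nu$ up to isomorphism.
\item For $\zeta\neq\nu$, the space $N^\zeta$ lies in the sum over $i\in I_\circ$ of the $\Ui_{J(i)}$-submodules generated by the $N^\eta$ with $\hgt\eta>\hgt\zeta$.
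\end{enumerate}
\end{lem}
\begin{proof}
The $\A_1$-module $Rv$ is a lattice in $N$.
Its reduction modulo $q-1$ is a finite-dimensional $\kk$-module generated by a highest weight vector, so it is $V^\kk(\nu)$.
A submodule of $N$ reduces to a submodule of the same dimension, so $N$ is simple.
If $v'$ is another such vector of weight $\nu$, then $(v,v')$ generates a simple module which maps onto both $\Ui v$ and $\Ui v'$.
This proves (1).

In $V^\kk(\nu)$, the $\zeta$-weight space is the sum of the images of higher weight spaces under the negative simple root vectors.
Each of these root vectors lifts to some $R_{J(i)}$.
Now (2) follows from Nakayama's lemma.
\end{proof}

We denote this module by $V^\imath(\nu)$.
Every simple $\Ui$-module has this form.
By characters, its multiplicity in $V(\lambda)$ is the classical one.
In particular every dominant $\nu$ occurs.

\subsection{Based modules}
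\begin{defi}[cf.\ \cite{BWW20}]
A \emph{based $\Ui$-module} is a $\Ui$-module $M$ with a basis $\B$ of weight vectors such that:
\begin{enumerate}
\item $\A\B$ is stable under $\UA$;
\item the involution of $M$ that inverts $q$ and fixes $\B$ is compatible with $\psi_\imath$;
\item $M$ has a symmetric bilinear form with $(xu,u')=(u,\rho(x)u')$ for $x\in\Ui$, and $(b,b')\in\delta_{b,b'}+q^{-1}\A_\infty$ for $b,b'\in\B$.
\end{enumerate}
A submodule is \emph{based} if it is spanned by a subset of $\B$.
A homomorphism is \emph{based} if it sends each basis element to a basis element or to zero.
\end{defi}

The form is anisotropic, so $M$ is semisimple.
Sums and intersections of based submodules are based, and so are their images under based homomorphisms.
If $N$ is a based submodule and $b\in\B\setminus N$, then
\begin{equation}\label{eq:proj}
b\equiv\text{the orthogonal projection of $b$ to }N^\perp,
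\end{equation}
because the Gram matrix is the identity modulo $q^{-1}$.
Hence $M/N\simeq N^\perp$ is a based module.

Based $\U$-modules are those of \cite[27.1.2]{Lus93}.
We identify the basis of such a module with its crystal.
The canonical basis of $V(\lambda)$ is $\B(\lambda)$, with highest weight element $b_\lambda$.
We quote five results.

\begin{enumerate}
\item[(F1)] \cite[Chapter 27]{Lus93}
Every based $\U$-module has a filtration by based submodules with subquotients $(V(\lambda),\B(\lambda))$.
Tensor products of based modules and of based homomorphisms are based, associatively.
The embedding $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ is based, and so is a suitable nonzero homomorphism $V(\lambda)\otimes V(-w_0\lambda)\to\Q(q)$.

\item[(F2)] \cite[Sections 4 and 5]{BW18}
Let $\psi$ be the usual bar involution.
There is a unique $\Upsilon=\sum_\gamma\Upsilon_\gamma$ with $\Upsilon_\gamma\in\U^+_\gamma$, $\Upsilon_0=1$ and $\psi_\imath(x)\Upsilon=\Upsilon\psi(x)$ for $x\in\Ui$.
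A based $\U$-module $(M,\B)$ has a unique basis $\{b^\imath\}$ fixed by $\Upsilon\psi$ with $b^\imath\in b+q^{-1}\Z[q^{-1}]\B$.
The difference $b^\imath-b$ involves only weights greater than $\wt b$ that have the same image in $X^\imath$.
This basis makes $M$ a based $\Ui$-module, and based $\U$-homomorphisms are based over $\Ui$.

\item[(F3)] \cite[Theorem 4]{BWW20}
The tensor product $N\otimes M$ of a based $\Ui$-module and a based $\U$-module is a based $\Ui$-module.
Its basis is characterized by congruence to the tensor basis modulo $q^{-1}\Z[q^{-1}]$ and by invariance under an involution which is natural in $N$.
Hence $f\otimes1$ is based whenever $f$ is.
If $N$ is a based $\U$-module, this basis is the one in (F2).

\item[(F4)] \cite[Section 5]{BW21}
For $i\in I_\circ$, $k\geq0$ and $\zeta\in X^\imath$, there is $B^{(k)}_{i,\zeta}\in\UA$ that acts on the $\zeta$-weight space of a $\U$-module as $F_i^{(k)}$ plus terms which lower the coefficient of $\alpha_i$ in the weight by less than $k$.

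\item[(F5)] \cite[Section 8.2]{Kas94}
If $v\in\B(\lambda)$ has extremal weight, then ${}_\A\U^-v$ is spanned over $\A$ by a subset of $\B(\lambda)$.
\end{enumerate}

A based $\U$-module is always regarded as a based $\Ui$-module through (F2).
A based $\Ui$-module, with the same basis, is a based $\Ui_J$-module for $J=J(i)$.
Indeed $\psi_\imath$ and $\rho$ restrict to $\Ui_J$, and $\UA_J$ acts through $\UA$.

\begin{lem}\label{lem:levi}
Let $(M,\B)$ be a based $\U$-module and $J=J(i)$.
Then $M$ has a filtration by based $\Ui_J$-submodules whose subquotients are based $\U_J$-modules with their $\imath$canonical bases.
Their crystals are unions of $J$-connected components of $\B$.
\end{lem}
\begin{proof}
Grade $M$ and $\U$ by giving $\alpha_j$ degree $0$ for $j\in J$ and degree $1$ otherwise.
By (F2), the sum $M_{\geq c}$ of the components of degree at least $c$ is a based $\Ui_J$-submodule.
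The degree $0$ part of $\Upsilon$ satisfies the relations defining $\Upsilon_J$, so it equals $\Upsilon_J$.
Therefore the images of the $b^\imath$ in $M_{\geq c}/M_{>c}$ form the $\imath$canonical basis for $J$.
\end{proof}

\section{Main result}\label{sec:main}
\subsection{Statement}
Let $(M,\B)$ be a based $\U$-module.
For $b\in\B$ and $i\in I_\circ$, let $b^{J(i)}$ be the highest weight element of the $J(i)$-connected component of $b$.
Consider the following conditions.
\begin{enumerate}
\item[(H1)] $\tilde e_jb=0$ for all $j\in I_\bullet$.
\item[(H2)] For all $i\in I_\circ$, the coefficient of $\alpha_{i^+}$ in $\wt b^{J(i)}-\wt b$ is zero.
\item[(H3)] For all $i\in I_\circ$, we have $\langle h_{i^+}-h_{i^-},\ \wt b^{J(i)}+\wt b\rangle\geq0$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $(\U,\Ui)$ be of type $\AII$, $\DII$ or $\EIV$.
There are bases $\B^\imath(\nu)$ of the simple modules $V^\imath(\nu)$ with the following properties.
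\begin{enumerate}
\item The pair $(V^\imath(\nu),\B^\imath(\nu))$ is a based module, and $\A\B^\imath(\nu)=\UA v_\nu$, where $v_\nu$ is the basis element of weight $\nu$.
\item For each based $\U$-module $(M,\B)$ there is a bijection
\[
(P,Q):\B\to\bigsqcup_\nu\B^\imath(\nu)\times\Rec(M,\nu),\qquad\Rec(M,\nu):=\{b\in\B\mid P(b)=v_\nu\},
\]
with $Q(b)=b$ on $\Rec(M,\nu)$, for which the following holds.
Write $\sh(b)=\nu$ if $P(b)\in\B^\imath(\nu)$.
Then $M[\geq\nu]$ is spanned by the $b^\imath$ with $\sh(b)\geq\nu$, and $b^\imath\mapsto P(b)\otimes Q(b)$ defines a $\Ui$-module isomorphism
\[
M[\geq\nu]/M[>\nu]\to V^\imath(\nu)\otimes\Q(q)\Rec(M,\nu).
\]
\item The set $\Rec(M,\nu)$ consists of the $b\in\B$ with $\overline{\wt b}=\nu$ that satisfy {\rm(H1)--(H3)}.
\item In type $\AII$, there are identifications $\B^\imath(\nu)=\SpT_{2n}(\nu)$ such that $P(T)=P^{\AII}(T)$ for all $T\in\SST_{2n}(\lambda)=\B(\lambda)$.
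Moreover, $Q(T)=Q(T')$ if and only if $Q^{\AII}(T)=Q^{\AII}(T')$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $(M,\B)$ be a based $\U$-module.
\begin{enumerate}
\item There is a $\Ui$-module isomorphism $M\to\bigoplus_\nu V^\imath(\nu)\otimes\Q(q)\Rec(M,\nu)$ that sends each $b\in\B$ to $P(b)\otimes Q(b)$ modulo $q^{-1}$.
\item For every commutative $\A$-algebra $k$, the $\UA$-module $k\otimes_\A\A\B$ has a filtration in which the Weyl module $k\otimes_\A\UA v_\nu$ occurs $|\Rec(M,\nu)|$ times, with no other subquotients.
\item The multiplicity of $V^\kk(\nu)$ in the simple $\g$-module of highest weight $\lambda$ is the number of $b\in\B(\lambda)$ with $\overline{\wt b}=\nu$ that satisfy {\rm(H1)--(H3)}.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (2) and (3) are immediate from the theorem.
For (1) we use only Theorem \ref{thm:main} (2).
Identify the $\nu$-isotypic component $M[\geq\nu]\cap M[>\nu]^\perp$ with $M[\geq\nu]/M[>\nu]$.
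By \eqref{eq:proj}, the vector corresponding to $P(b)\otimes Q(b)$ is congruent to $b^\imath$, and $b^\imath\equiv b$.
\end{proof}

\begin{ex}
Take type $\EIV$.
In $\B(\omega_1)$, conditions (H1)--(H3) select $b_{\omega_1}$ and $\tilde f_1b_{\omega_1}$, which gives $27=1+26$.
In $\B(\omega_2)$, they select $b=\tilde f_6\tilde f_5\tilde f_4\tilde f_2b_{\omega_2}$ and $\tilde f_1\tilde f_3b$, which gives $78=26+52$.
\end{ex}

\subsection{Outline of the proof}
The central statement is the following.
\begin{enumerate}
\item[(C)] Let $(M,\B)$ be a based $\Ui$-module, and let $b\in\B$ have maximal weight among the weights of $\Ui b$.
Then $\Ui b$ is a based submodule, and $\A(\B\cap\Ui b)=\UA b$.
\end{enumerate}
It gives the filtration, and it determines the bases of the subquotients up to signs.

In type $\DII$ we realize $V^\imath(\nu)$ as a based module by intersecting two Cartan components, and we prove cyclicity by comparison with a Demazure module.
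A separate induction removes the signs.
The other types then follow by descending induction on weights, since every simple root of $\kk$ belongs to a subdiagram of type $\DII$.

\section{Cells}\label{sec:cells}
\subsection{Consequences of (C)}
A simple based module has a unique basis element of highest weight.
We call it the \emph{top}.

\begin{lem}\label{lem:rigid}
Let $(N,\B_N)$ be a simple based module with top $v$, and assume that $\A\B_N=\UA v$.
Let $(M,\B)$ be a based module and $\varphi:N\to M$ a homomorphism with $\varphi(v)\in\B$.
Then $\varphi(\B_N)\subseteq\pm\B$.
In particular, $\varphi(N)$ is based and $\A(\B\cap\varphi(N))=\UA\varphi(v)$.
\end{lem}
\begin{proof}
By cyclicity, $\varphi$ maps $\A\B_N$ into $\A\B$ and commutes with the bar involutions.
A form on $N$ compatible with $\rho$ is determined by its value on $(v,v)$.
So $\varphi$ multiplies the form by an element of $1+q^{-1}\A_\infty$.

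Let $b\in\B_N$ and write $\varphi(b)=\sum c_{b'}b'$.
The $c_{b'}\in\A$ are bar-invariant, and $(\varphi(b),\varphi(b))\in1+q^{-1}\A_\infty$.
If $d\geq0$ is the largest degree of the $c_{b'}$, then the coefficient of $q^{2d}$ in this norm is the sum of the squares of their coefficients of $q^d$.
Hence $d=0$, one $c_{b'}$ is $\pm1$, and the others vanish (cf.\ \cite[14.2.3]{Lus93}).
\end{proof}

\begin{lem}\label{lem:filt}
Assume {\rm(C)}, and let $(M,\B)$ be a based module.
Then $M$ has a composition series of based submodules.
For each upward closed set $\Sigma$ of dominant weights, the sum $M[\Sigma]$ of the isotypic components with highest weights in $\Sigma$ is based.
\end{lem}
\begin{proof}
If $M[\Sigma]\neq0$, then some maximal weight of $M$ lies in $\Sigma$.
A basis element $b$ of that weight generates a simple based submodule of $M[\Sigma]$, by Lemma \ref{lem:simple} and (C).
Both assertions follow by induction, applied to $M/\Ui b$.
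\end{proof}

Such a composition series partitions $\B$ into \emph{cells}, the bases of its subquotients.
A based submodule either contains a given cell or is disjoint from it, since the subquotients are simple.
So the cells, and the simple based modules that they span, do not depend on the series.
The \emph{shape} of a cell, or of one of its elements, is the weight of its top.

A \emph{cell module} is a simple based subquotient of a based $\U$-module.
By (F1), every cell module occurs in some $V(\lambda)$.
We shall prove (C) together with the following statement.
\begin{enumerate}
\item[(S)] Any two cell modules of the same shape are isomorphic as based modules.
\end{enumerate}

\begin{lem}\label{lem:CS}
Statements {\rm(C)} and {\rm(S)} imply Theorem \ref{thm:main} {\rm(1)} and {\rm(2)}.
\end{lem}
\begin{proof}
Let $\B^\imath(\nu)$ be the basis of any cell module of shape $\nu$.
Then (1) follows from (C).
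Let $Q(b)$ be the top of the cell of $b$, and let $P(b)$ be the image of $b$ under the based isomorphism given by (S).
By Lemma \ref{lem:filt}, $M[\geq\nu]/M[>\nu]$ is a based module whose basis is the union of the cells of shape $\nu$.
By (C), the top of each of these cells generates the span of that cell in the subquotient.
This proves (2).
\end{proof}

\section{Real rank one}\label{sec:one}
In this section the type is $\DII$.
We write weights of $\g$ as $\xi=\sum_{k=1}^m\xi_k\epsilon_k$, with $\alpha_k=\epsilon_k-\epsilon_{k+1}$ for $k<m$ and $\alpha_m=\epsilon_{m-1}+\epsilon_m$.
Then $\bar\xi=(\xi_2,\dots,\xi_m)$.
The simple roots of $\kk$ are $\epsilon_k-\epsilon_{k+1}$ for $2\leq k<m$, and $\epsilon_m$.

Let $\mathfrak l\subset\kk$ be the subalgebra of type $D_{m-1}$ attached to $I_\bullet$.
The classical branching rules for $\g\supset\kk\supset\mathfrak l$ are multiplicity free, and are given by
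\begin{gather}
\lambda_1\geq\nu_2\geq\lambda_2\geq\dots\geq\lambda_{m-1}\geq\nu_m\geq|\lambda_m|,\label{eq:int1}\\
\nu_2\geq\mu_2\geq\nu_3\geq\dots\geq\mu_{m-1}\geq\nu_m\geq|\mu_m|,\label{eq:int2}
\end{gather}
where all entries are congruent modulo $\Z$.
The largest $\nu$ in \eqref{eq:int1} is $\lambda^\natural:=(\lambda_1,\dots,\lambda_{m-1})$.
Let $C(\lambda)\subseteq V(\lambda)$ be the corresponding simple $\Ui$-submodule.
The \emph{depth} of a weight $\xi$ of $V(\lambda)$ is $\lambda_1-\xi_1$, the coefficient of $\alpha_1$ in $\lambda-\xi$.

\subsection{Half-spin modules}
Put $s^\pm:=(\frac12,\dots,\frac12,\pm\frac12)\in X$, $s:=(\frac12,\dots,\frac12)\in X^\imath$ and $S^\pm:=V(s^\pm)$.
The canonical bases of $S^+$ and $S^-$ together consist of vectors $x_\xi$ with $\xi\in\{\pm\frac12\}^m$.
They are also the $\imath$canonical bases, because the $X^\imath$-weight spaces of $S^\pm$ are one-dimensional.

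\begin{lem}\label{lem:kappa}
The linear map $\kappa:S^+\to S^-$ that changes the sign of $\xi_1$ in $x_\xi$ is a based isomorphism of $\Ui$-modules.
\end{lem}
\begin{proof}
It clearly commutes with the generators attached to $I_\bullet$.
By \cite[5.2.2]{Lus93}, $T_j$ sends $x_\xi$ to $-qx_{s_j\xi}$ if $\langle h_j,\xi\rangle=1$, and to $x_{s_j\xi}$ otherwise.
So $T_{w_\bullet}x_\xi=(-q)^{a(\xi)}x_{w_\bullet\xi}$, where $a(\xi)$ counts the positive roots $\alpha$ of $\mathfrak l$ with $(\alpha,\xi)=1$.

If $E_1x_\xi\neq0$, then $a(\xi)-a(\xi+\alpha_1)=m-2$.
Hence $T_{w_\bullet}(E_1)=T_{w_\bullet}E_1T_{w_\bullet}^{-1}$ sends $x_\xi$ to $(-q)^{2-m}x_{\xi+\epsilon_1+\epsilon_2}$ if $\xi_1=\xi_2=-\frac12$, and to $0$ otherwise.
It follows that $B_1$ kills $x_\xi$ if $\xi_2=\frac12$, and changes the signs of both $\xi_1$ and $\xi_2$ if $\xi_2=-\frac12$.
This operator commutes with $\kappa$.
\end{proof}

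By (F3), $\kappa\otimes1$ identifies $S^+\otimes V(\mu)$ with $S^-\otimes V(\mu)$ as based $\Ui$-modules.

\begin{prop}\label{prop:cap}
Under this identification, for every dominant $\mu\in X$,
\[
V(\mu+s^+)\cap V(\mu+s^-)=C(\mu+s^+)=C(\mu+s^-).
\]
In particular, these are based submodules, and they are isomorphic as based modules.
\end{prop}
\begin{proof}
Let $N$ be the intersection, which is based by (F1).
The module $V^\imath(\mu^\natural+s)$ occurs once in $S^+\otimes V(\mu)$, and it occurs in both $V(\mu+s^\pm)$.
So $N$ contains it.
It remains to bound the dimension of the specialization $N_1$ of $N$ at $q=1$.

We work at $q=1$.
Twisting $S^-$ by the outer involution $\theta$ gives $S^+$, and $S^+$ is simple over $\kk$.
Hence $\kappa(xu)=\theta(x)\kappa(u)$ for $x\in\g$ and $u\in S^+$.
Split the Casimir tensor as $\Omega=\Omega_\kk+\Omega_{\mathfrak p}\in\g\otimes\g$, according to the eigenspaces of $\theta$.
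It acts on the Cartan component of $S^\pm\otimes V(\mu)$ by $(s^\pm,\mu)$.
Thus $\Omega_\kk\pm\Omega_{\mathfrak p}$ acts on $N_1$ by $(s^\pm,\mu)$, and so $\Omega_\kk$ acts on $N_1$ by $(s,\mu^\natural)$.

Let $V^\kk(\eta)$ be a constituent of $V(\mu)$.
The eigenvalues of $\Omega_\kk$ on $S^+\otimes V^\kk(\eta)$ are at most $(s,\eta)$, with equality only on the Cartan component.
By \eqref{eq:int1}, $(s,\eta)<(s,\mu^\natural)$ unless $\eta=\mu^\natural$.
Therefore $N_1\simeq V^\kk(\mu^\natural+s)$.
\end{proof}

Put $S^*:=V(-w_0s^+)$, and let $\mathrm{ev}:S^+\otimes S^*\to\Q(q)$ be the based homomorphism of (F1).
It is a perfect pairing.

\begin{prop}\label{prop:C}
For every dominant $\lambda$, the submodule $C(\lambda)\subseteq V(\lambda)$ is based.
Up to based isomorphism it depends only on $\lambda^\natural$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:cap}, $C(\lambda+s^+)$ is a based submodule of $V(\lambda+s^+)\subseteq V(\lambda)\otimes S^+$.
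It lies in $C(\lambda)\otimes S^+$ for weight reasons.
The map $1\otimes\mathrm{ev}:C(\lambda+s^+)\otimes S^*\to V(\lambda)$ is based by (F1)--(F3).
Its image is a nonzero submodule of $C(\lambda)$, so $C(\lambda)$ is based.

If $\lambda$ and $\lambda-\epsilon_m$ are both dominant, then so is $\mu=\lambda-s^+$.
Proposition \ref{prop:cap} then identifies $C(\lambda)$ with $C(\lambda-\epsilon_m)$.
This gives the second assertion.
\end{proof}

\subsection{Cyclicity}\label{sub:cyc}
\begin{lem}\label{lem:lift}
Let $v\in\B(\lambda)$ have extremal weight, and put $D:=\B(\lambda)\cap{}_\A\U^-v$.
For each $b\in D$, the module $\UA v$ contains an element $u_b$ such that $u_b-b$ is an $\A$-combination of canonical basis elements of smaller depth.
In particular, $V(\lambda)=\Ui b_\lambda$.
\end{lem}
\begin{proof}
Write $b=fv$, where $f\in{}_\A\U^-$ is a homogeneous combination of products of divided powers.
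Replace each $F_1^{(k)}$ in $f$ by $\sum_\zeta B^{(k)}_{1,\zeta}$, and apply (F4).
\end{proof}

Given a dominant $\nu\in X^\imath$, put $\lambda(\nu):=(\nu_2,\dots,\nu_m,\nu_m)$.
Let $v(\nu)\in\B(\lambda(\nu))$ be the element of extremal weight $(\nu_m,\nu_2,\dots,\nu_m)$.
It spans the $\nu$-weight space of $V(\lambda(\nu))$, so it is the top of $C(\lambda(\nu))$.

\begin{lem}\label{lem:dem}
We have $\dim\U^-v(\nu)\geq\dim V^\kk(\nu)$.
\end{lem}
\begin{proof}
It suffices to prove this at $q=1$, over $\mathbb C$.
Let $\mathsf P\subset\mathrm{Spin}_{2m}$ be the parabolic subgroup generated by the negative Borel subgroup and the root subgroups of $\mathfrak l$.
Since $v(\nu)$ is a highest weight vector for $\mathfrak l$, the space $W(\nu):=U(\mathfrak n^-)v(\nu)$ is the span of $\mathsf Pv(\nu)$.
Its dual is the space of functions $p\mapsto f(pv(\nu))$ on $\mathsf P$, where $f$ is linear.

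In the Cartan component we have $v(\nu)\otimes v(\nu')=v(\nu+\nu')$.
Therefore $W(\nu)^*W(\nu')^*\subseteq W(\nu+\nu')^*$ in the domain $\mathbb C[\mathsf P]$.
Let $\Gamma$ be the set of pairs $(\nu,\mu)$ such that $W(\nu)$ has an $\mathfrak l$-constituent of highest weight $\mu$.
Multiplying lowest weight vectors in the duals shows that $\Gamma$ is closed under addition.

We have $W(s)=S^+$, so $\Gamma$ contains $(s,(\frac12,\dots,\frac12,\pm\frac12))$.
Let $1\leq k\leq m-2$, and let $y_{\pm1},\dots,y_{\pm m}$ be the weight basis of $\mathbb C^{2m}$.
Then $v((1^k))=y_2\wedge\dots\wedge y_{k+1}$.
A root vector for $-\epsilon_1-\epsilon_{k+1}$ sends it to $y_2\wedge\dots\wedge y_k\wedge y_{-1}$.
So $\Gamma$ contains $((1^k),(1^k))$ and $((1^k),(1^{k-1}))$.

Every pair satisfying \eqref{eq:int2} is a sum of these.
Indeed, after subtracting $\nu_m\pm\mu_m$ copies of the two spin pairs, what remains is a decreasing chain of nonnegative integers ending in $\nu_m=\mu_m=0$.
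Hence $W(\nu)$ contains every $\mathfrak l$-constituent of $V^\kk(\nu)$.
\end{proof}

\begin{prop}\label{prop:Cone}
Statement {\rm(C)} holds in type $\DII$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:lift} to $v=v(\nu)$ and $\lambda=\lambda(\nu)$.
By unitriangularity, the $u_b$ form a basis of a direct summand of $\A\B(\lambda)$.
They lie in $C(\lambda)$, and by (F5) and Lemma \ref{lem:dem} there are at least $\dim C(\lambda)$ of them.
So they span $C(\lambda)\cap\A\B(\lambda)$, which therefore equals $\UA v$.
By Proposition \ref{prop:C}, $C(\lambda)$ satisfies the hypothesis of Lemma \ref{lem:rigid}.
That lemma and Lemma \ref{lem:simple} give (C).
\end{proof}

\subsection{Signs}
\begin{prop}\label{prop:Sone}
Statement {\rm(S)} holds in type $\DII$.
\end{prop}
\begin{proof}
Let $N$ be a cell module of shape $\nu$ in $V(\lambda)$.
By Proposition \ref{prop:C}, it suffices to show that $N$ is isomorphic to $C:=C(\lambda(\nu))$ as a based module.
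We use induction on $d:=|\lambda^\natural|-|\nu|$, where $|\cdot|$ is the sum of the coordinates.
By \eqref{eq:int1}, $d$ is a nonnegative integer.
If $d=0$, then $N=C(\lambda)$ and we are done.
Let $d>0$.

\emph{Case 1: $\lambda_{m-1}>0$.}
One of $\lambda-s^\pm$ is dominant.
We assume that $\mu=\lambda-s^+$ is; the other case is symmetric.
Through $\kappa\otimes1$, the module $N$ is a cell module in $S^-\otimes V(\mu)$.
By (F1) it is a cell module in $V(\mu+\xi)$ for a weight $\xi$ of $S^-$.
If $\xi=s^-$, then the cell lies in $V(\mu+s^+)\cap V(\mu+s^-)=C(\lambda)$, which contradicts $d>0$.
So $\xi_k=-\frac12$ for some $k<m$.
Then $|(\mu+\xi)^\natural|<|\lambda^\natural|$, and the induction hypothesis applies.

\emph{Case 2: $\lambda_{m-1}=0$.}
Let $N^+\subseteq N\otimes S^+$ and $C^+\subseteq C\otimes S^+$ be the constituents of highest weight $\nu+s$.
They are based submodules by (C).
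The module $N^+$ is a cell module in $V(\lambda+\xi)$ for a weight $\xi$ of $S^+$ such that $\lambda+\xi$ is dominant.
We have $(\lambda+\xi)_{m-1}=\frac12$ and $|(\lambda+\xi)^\natural|-|\nu+s|\leq d$.
By Case 1 or by induction, $N^+$ is isomorphic as a based module to $C^+=C(\lambda(\nu)+s^+)$.

Let $\varphi:C\to N$ be the isomorphism sending top to top.
The restriction $\varphi^+:C^+\to N^+$ of $\varphi\otimes1$ also sends top to top, so it is the based isomorphism.
As in Proposition \ref{prop:C}, the maps $1\otimes\mathrm{ev}:C^+\otimes S^*\to C$ and $1\otimes\mathrm{ev}:N^+\otimes S^*\to N$ are based and surjective.
We have
\[
\varphi\circ(1\otimes\mathrm{ev})=(1\otimes\mathrm{ev})\circ(\varphi^+\otimes1),
\]
and the right-hand side is based by (F3).
Hence $\varphi$ is based.
\end{proof}

\section{Reduction to real rank one}\label{sec:gen}
We return to an arbitrary type.
By Section \ref{sec:one}, the basis of a based $\Ui$-module is partitioned into cells for $\Ui_{J(i)}$.
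We call them \emph{$J(i)$-cells}.

\subsection{The filtration}
\begin{prop}\label{prop:Cgen}
Statement {\rm(C)} holds.
Moreover, in a simple based module, every basis element other than the top lies in some $J(i)$-cell that contains an element of greater height.
\end{prop}
\begin{proof}
Let $(M,\B)$ and $b$ be as in (C).
Put $N:=\Ui b$ and $\B':=\B\cap\UA b$.
We show by descending induction on $\hgt\zeta$ that $N^\zeta$ is spanned by a subset of $\B'$.
This is clear for the weight of $b$.
Let $\zeta$ be another weight, and let $H$ be the sum of the $N^\eta$ with $\hgt\eta>\hgt\zeta$.
By induction, $H$ is spanned by a subset of $\B'$.

Fix $J=J(i)$.
We construct a chain $0=N_0\subset N_1\subset\cdots$ of $\Ui_J$-submodules of $N$, each spanned by a subset of $\B'$.
If $H\not\subseteq N_k$, choose $b'\in(\B'\cap H)\setminus N_k$ of greatest height, and put $N_{k+1}:=N_k+\Ui_Jb'$.
The quotient $N/N_k$ has no weight of greater height than that of $b'$.
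Since positive roots of $\kk_J$ have positive height, the image of $b'$ in the based $\Ui_J$-module $M/N_k$ satisfies the hypothesis of (C) for $J$.

By Proposition \ref{prop:Cone}, $N_{k+1}/N_k$ is spanned by a $J$-cell with top $b'$, and each element $b''$ of this cell satisfies
\[
b''\in\UA_Jb'+\A(\B\cap N_k)\subseteq\UA b.
\]
Thus $N_{k+1}$ is spanned by a subset of $\B'$.
The chain ends at $\Ui_JH$.
So $\Ui_JH$ is spanned by a subset of $\B'$, and each of its $J$-cells has its top in $H$.

By Lemma \ref{lem:simple} (2), $N^\zeta\subseteq\sum_i\Ui_{J(i)}H$.
This completes the induction and proves (C).
It also shows that each basis element of weight $\zeta$ lies in some $\Ui_{J(i)}H$, which is the second assertion.
\end{proof}

\subsection{Uniqueness of the bases}
\begin{prop}\label{prop:Sgen}
Statement {\rm(S)} holds.
\end{prop}
\begin{proof}
Let $\varphi:N\to N'$ be the isomorphism of cell modules that sends top to top.
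By (C) and Lemma \ref{lem:rigid}, it sends each basis element $b$ to a basis element multiplied by a sign $\sigma(b)$.
So it maps based $\Ui_J$-submodules to based $\Ui_J$-submodules for each $J=J(i)$.
It therefore induces isomorphisms between the modules spanned by the $J$-cells.

By Lemma \ref{lem:levi}, these are cell modules for $J$.
By Proposition \ref{prop:Sone} and Schur's lemma, each induced map is a scalar multiple of a based isomorphism.
Hence $\sigma$ is constant on $J$-cells.
Since $\sigma=1$ at the top, Proposition \ref{prop:Cgen} and descending induction on the height give $\sigma=1$.
\end{proof}

By Lemma \ref{lem:CS}, Theorem \ref{thm:main} (1) and (2) are now proved, and so is Corollary \ref{cor:main} (1).
The isomorphism in that corollary commutes with the Kashiwara operators for $j\in I_\bullet$.
Consequently every cell is a union of $I_\bullet$-connected components of the crystal.

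\section{Characterization of the recording elements}\label{sec:rec}
\subsection{Tops of cells}
\begin{prop}\label{prop:top}
In type $\DII$, an element of $\B(\lambda)$ is the top of its cell if and only if it satisfies {\rm(H1)--(H3)}.
\end{prop}
\begin{proof}
Let $\nu$ satisfy \eqref{eq:int1}, and let $t_\nu$ be the top of the unique cell of shape $\nu$.
It satisfies (H1), because $\tilde e_j$ preserves cells and increases the height.
It satisfies (H3), which reads $\lambda_m+\nu_m\geq0$.

We claim that $t_\nu$ has depth at most $d:=|\nu|-|\bar\lambda|$.
Let $p:V(\lambda)\to V^\imath(\nu)$ be the projection.
By Lemma \ref{lem:lift}, $p(b_\lambda)\neq0$.
Choose an $R$-stable lattice in $V^\imath(\nu)$ in which $p(b_\lambda)$ is nonzero modulo $q-1$.
Some monomial in the positive simple root vectors of $\kk$ sends its reduction to a nonzero vector of weight $\nu$.
The root $\epsilon_m$ occurs exactly $d$ times in this monomial, since the other simple roots have coordinate sum zero.

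The root vector for $\epsilon_m$ lifts to $[F_{m-1},[\dots,[F_2,B_1]\dots]]$, which increases the depth by at most one.
The other simple root vectors lift to the $E_j$ with $2\leq j<m$, which preserve the depth.
Hence $p$ is nonzero on some vector of $X^\imath$-weight $\nu$ whose components have depth at most $d$.
By (F2), $p(b^\imath)\neq0$ for some $b$ with $\overline{\wt b}=\nu$ and depth at most $d$.
We have $\sh(b)\geq\nu$, and $p$ kills $V(\lambda)[>\nu]$.
So $b=t_\nu$, which proves the claim.

Write $\lambda-\wt t_\nu=\sum c_j\alpha_j$ with $c_j\geq0$.
Summing the coordinates $2,\dots,m$ gives $d=c_1-2c_m$.
Since $c_1\leq d$, we get $c_m=0$, which is (H2).

Conversely, let $b$ satisfy (H1)--(H3), and put $\mu:=\overline{\wt b}$.
By (H2), $b$ lies in the component of $b_\lambda$ for the $\mathfrak{gl}_m$-crystal on the nodes $1,\dots,m-1$.
By (H1) and the branching rule from $\mathfrak{gl}_m$ to $\mathfrak{gl}_{m-1}$, we have $\lambda_{k-1}\geq\mu_k\geq\lambda_k$ for $2\leq k\leq m$.
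The same rule shows that $b$ is the only element of restricted weight $\mu$ satisfying (H1) and (H2).
By (H3), $\mu_m\geq|\lambda_m|$.
So $t_\mu$ exists, and $b=t_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(3)}]
Each $J(i)$-cell is contained in a cell.
So the top of a cell is the top of its $J(i)$-cell for every $i$.
The converse holds by Proposition \ref{prop:Cgen}.
By Lemma \ref{lem:levi} and (F1), the $J(i)$-cells of $\B$ are the cells of its $J(i)$-connected components.
Now apply Proposition \ref{prop:top} to each $J(i)$, and note that the $J(i)$ cover $I_\bullet$.
\end{proof}

\subsection{An algorithm for the recording element}
We first compute the shape of an arbitrary element in type $\DII$.
Regard each $\B(\lambda)$ as a subset of the canonical basis $\B(\infty)$ of $\U^-$.
This is compatible with the $\tilde e_j$.
We have $b\in\B(\lambda)$ if and only if $\varepsilon_j^*(b)\leq\langle h_j,\lambda\rangle$ for all $j$ \cite[Section 8]{Kas95}.

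Put $\pi_k:=\epsilon_1+\dots+\epsilon_k$ for $1\leq k<m$.
For $b\in\B(\lambda)$, put
\[
r_k(b):=\langle h_k,\lambda\rangle-\varepsilon_k^*(b)\quad(k\leq m-2),\qquad r_{m-1}(b):=\min_{j\in\{m-1,m\}}\bigl(\langle h_j,\lambda\rangle-\varepsilon_j^*(b)\bigr).
\]
For integers $a_k\geq0$, we have $r_k(b)\geq a_k$ for all $k$ if and only if $\lambda-\sum a_k\pi_k$ is dominant and $b\in\B(\lambda-\sum a_k\pi_k)$.

\begin{prop}\label{prop:shape}
In type $\DII$, let $b\in\B(\lambda)$ satisfy {\rm(H1)}.
Put $\mu:=\overline{\wt b}$, $\mu_1:=\infty$ and $\nu:=\sh(b)$.
Then
\[
\nu_{k+1}=\min(\lambda_k,\mu_k)-r_k(b)\qquad(1\leq k<m).
\]
\end{prop}
\begin{proof}
Write $\sh_\lambda$ for the shape in $\B(\lambda)$.
We first show that
\begin{equation}\label{eq:sub}
\sh_{\lambda+\pi}(b)\leq\sh_\lambda(b)+\bar\pi\qquad\Bigl(b\in\B(\lambda),\ \pi\in\sum_k\Z_{\geq0}\pi_k\Bigr).
\end{equation}
Specialize at $q=1$.
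Let $b^*$ and $f_b$ denote the elements dual to $b$ and $b^\imath$ in the respective dual bases of $V(\lambda)^*$.
By (F2), $f_b-b^*$ involves only greater depths.
By Lemma \ref{lem:filt}, $f_b$ lies in a sum of $\kk$-constituents with highest weights $\leq\sh_\lambda(b)$; note that all $\kk$-modules are self-dual.
By Proposition \ref{prop:top}, $\sh_\pi(b_\pi)=\bar\pi$.

Hence $f_{b_\pi}\otimes f_b$ vanishes on each constituent of $V(\lambda+\pi)\subseteq V(\pi)\otimes V(\lambda)$ whose highest weight is not $\leq\sh_\lambda(b)+\bar\pi$.
By comparing depths, its value on $b^\imath\in V(\lambda+\pi)$ equals the value of $b_\pi^*\otimes b^*$ on $b\in V(\lambda+\pi)$.
This value is $1$, because $b_\pi^*\otimes1$ sends $xb_{\lambda+\pi}$ to $xb_\lambda$ for $x\in U(\mathfrak n^-)$.
This proves \eqref{eq:sub}.

Let $Y(\lambda,\mu)$ be the set of elements of $\B(\lambda)$ of restricted weight $\mu$ that satisfy (H1).
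Cells are unions of $I_\bullet$-components.
So, by \eqref{eq:int1} and \eqref{eq:int2}, $\sh$ is a bijection from $Y(\lambda,\mu)$ onto the box
\[
\{\nu\mid\min(\lambda_k,\mu_k)-\nu_{k+1}\in\{0,\dots,l_k\}\text{ for }1\leq k<m\},
\]
where $l_k:=\min(\lambda_k,\mu_k)-\max(|\lambda_{k+1}|,|\mu_{k+1}|)$.

Let $\pi=\sum a_k\pi_k$ with $a_k\geq0$.
If $a_k\leq l_k$ for all $k$, then $\lambda-\pi$ and $\mu-\bar\pi$ are dominant for $\g$ and $\mathfrak l$.
Whenever they are dominant, passing to $(\lambda-\pi,\mu-\bar\pi)$ replaces $l_k$ by $l_k-a_k$.
Therefore
\[
\sharp\{b\in Y(\lambda,\mu)\mid r_k(b)\geq a_k\text{ for all }k\}=\prod_k\max(l_k-a_k+1,0).
\]
By inclusion and exclusion, the formula in the statement defines a second bijection $F$ from $Y(\lambda,\mu)$ onto the same box.

Finally, take $\pi=\sum r_k(b)\pi_k$.
The coordinate $k+1$ of $\sh_{\lambda-\pi}(b)$ is at most $\min(\lambda_k,\mu_k)-\sum_{j\geq k}r_j(b)$, and that of $\bar\pi$ is $\sum_{j>k}r_j(b)$.
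Since the $\epsilon_{k+1}$ are positive roots of $\kk$, \eqref{eq:sub} gives $\sh(b)\leq F(b)$.
Two bijections onto the same finite set that satisfy this inequality are equal.
\end{proof}

This yields an algorithm in every type.
For $i\in I_\circ$ and $b\in\B$, work in the $J(i)$-component of $b$ and proceed as follows.
\begin{enumerate}
\item Apply the $\tilde e_j$ with $j\in J(i)\cap I_\bullet$ as long as possible.
\item Compute $\nu$ by Proposition \ref{prop:shape}.
\item Replace $b$ by the unique element of the component that has restricted weight $\nu$ and satisfies (H1) and (H2) for $J(i)$.
\end{enumerate}
The result is the top of the $J(i)$-cell of $b$.
By Proposition \ref{prop:Cgen}, repeating these steps for the various $i$, in any order until nothing changes, produces $Q(b)$.

\section{Comparison with Watanabe's map}\label{sec:AII}
\subsection{The successor map}
Let the type be $\AII$.
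We identify $\B(\lambda)$ with $\SST_{2n}(\lambda)$, and dominant weights of $\kk$ with partitions of length at most $n$.
A tableau is \emph{symplectic} if the entries in its $k$-th row are at least $2k-1$ for all $k$.
There are $\dim V^\kk(\nu)$ symplectic tableaux of shape $\nu$.

Watanabe defines a map $\suc$ on semistandard tableaux, whose fixed points are the symplectic tableaux.
The sequence $\suc^k(T)$ stabilizes at $P^{\AII}(T)$, and $Q^{\AII}(T)$ encodes its sequence of shapes.
We use the injectivity of \eqref{eq:W} \cite[Section 7.1]{Wat25a}.
We also use the existence of a $\Ui$-homomorphism $V(\lambda)\to\bigoplus_\mu V(\mu)$ that sends $b_T$ to $b_{\suc(T)}$ modulo $q^{-1}$ \cite[Section 6.3]{Wat25a}.

\begin{lem}\label{lem:hom}
Let $(M,\B)$ and $(M',\B')$ be based $\U$-modules.
Let $f:M\to M'$ be a $\Ui$-homomorphism with $f(b)\equiv\bar f(b)\in\B'$ for all $b\in\B$.
Then $P\circ\bar f=P$, and $\bar f$ maps each cell bijectively onto a cell.
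\end{lem}
\begin{proof}
Let $u,u'\in\B^\imath(\nu)$.
By the density theorem, some $x_{u,u'}\in\Ui$ acts on $V^\imath(\nu)$ as the matrix unit $u'\mapsto u$, and acts as zero on the other constituents of $M\oplus M'$.
By Corollary \ref{cor:main} (1), it preserves $\A_\infty\B$ and $\A_\infty\B'$.
Modulo $q^{-1}$, it sends a basis element $b$ with $P(b)=u'$ to the element of the same cell with $P=u$, and it kills the other basis elements.
The lemma follows because $f$ commutes with $x_{u',u'}$ and $x_{u,u'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(4)}]
By Lemma \ref{lem:hom}, $\suc$ preserves $P$ and maps each cell onto a cell.
A cell of $\bigoplus_\mu V(\mu)$ lies in a single summand.
Hence $Q^{\AII}$ is constant on cells, and $P^{\AII}$ maps each cell onto a cell consisting of symplectic tableaux, preserving $P$.

Let $T_\nu$ be the tableau of shape $\nu$ whose $k$-th row is filled with $2k-1$.
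Its restricted weight is $\nu$, which is maximal in $V(\nu)$.
So its cell has $\dim V^\kk(\nu)=|\SpT_{2n}(\nu)|$ elements.
All of them have the same empty recording tableau as $T_\nu$, so they are symplectic.
Thus $\SpT_{2n}(\nu)$ is a single cell, of shape $\nu$.
Identifying it with $\B^\imath(\nu)$ through $P$, we obtain $P=P^{\AII}$.

Two cells with the same value of $Q^{\AII}$ are mapped by $P^{\AII}$ onto the same set $\SpT_{2n}(\nu)$.
They coincide by the injectivity of \eqref{eq:W}.
So the cells are exactly the fibers of $Q^{\AII}$.
\end{proof}

\begin{rem}
In particular, the $b_T^\imath$ with $T\in\SpT_{2n}(\nu)$ span the submodule $V^\imath(\nu)$ of $V(\nu)$.
Also, for every $n$ and $\lambda$, conditions (H1)--(H3) characterize the tableaux $T$ with $P^{\AII}(T)=T_\nu$ for some $\nu$.
These are the highest weight tableaux for our positive system, which differs from that of \cite{NSW26,Aze26b}.
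\end{rem}

\end{document}
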